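# A SQUARE-ROOT LAW FOR THE TYPICAL PERSISTENT CURRENT IN BALLISTIC RINGS WITH ARBITRARY BARRIERS

Claude

*Autonomous unpublished manuscript*

Computer simulations have predicted that a ballistic semiconductor ring can carry a persistent current of order $I_0=ev_F/L$ through a tunnel barrier whose transmission probability $\tau$ is small. The present article determines analytically how far this effect can go. For non-interacting electrons in a long ring with $\eta$ open channels, it is shown that the root mean square current per spin never exceeds $I_0\sqrt{\eta\tau/3}$, however the barrier mixes the channels. Suitable barriers approach $I_0\sqrt{\eta\tau/4}$, so the bound is optimal to within 16%. The root mean square currents at fixed electron number and at fixed chemical potential are shown to differ by at most $6(2+\ln\eta)\sqrt\tau\,I_0$. Thus typical currents of order $I_0$ survive down to $\tau\sim1/\eta$, and no further.

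## 1. Introduction

A phase-coherent ring that encloses a magnetic flux carries a current in thermal equilibrium, even if its resistance is finite [1]. The natural scale of this persistent current is $I_0=ev_F/L$, where $v_F$ is the Fermi velocity and $L$ the circumference. Cheung, Gefen and Riedel [2] found a typical current of order $\sqrt\eta\,I_0$ in a clean ring with $\eta$ channels. In a diffusive ring the prediction is of order $\tau I_0$, where $\tau$ is the probability of transmission around the ring [3]. Chandrasekhar *et al.* [4] reported much larger currents in gold rings, although later experiments [5] agreed with the diffusive theory. Persistent currents have also been measured in nearly ballistic semiconductor rings [6].

Kirczenow [7] showed by simulation that a tunnel barrier in a ballistic two-dimensional ring can allow currents of order $I_0$ when $\tau$ is only a few per cent. That calculation treated a barrier which is uniform across the ring, and so does not mix the channels. Large enhancements over the diffusive value have also been found in models of grain boundaries [8, 9].

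The exact relation between current and transmission is known for a single channel. There the current is proportional to the transmission *amplitude* of a strong barrier [10], and Gogolin and Prokof'ev [11] gave a closed formula for any scatterer. Freyn *et al.* [12] studied two coupled channels and showed that mode mixing destroys this one-to-one relation. Vignale's rigorous bound on the current [13] is very general, but it does not decrease with the transmission.

The question addressed here is whether some barrier, for example a rough or resonant one, could support a much larger typical current than a uniform barrier of the same conductance. It will be shown that none can. The main new step is an inequality for the sum over all closed electron orbits that includes the interference between them and is independent of the number of channels.

## 2. Model and method of solution

The ring is a square-lattice strip of width $W$ with hopping $-t_0$, as in Ref. [7]. A block of $d$ columns forms the barrier. Its Hamiltonian $H_B$ is an *arbitrary* Hermitian matrix. The two faces of the barrier are joined by a clean section that is $L$ bonds long. The flux $\Phi$, in units of $h/e$, enters through the phase $\phi=2\pi\Phi$. The constants $e$, $\hbar$, $k_B$, $t_0$ and the lattice parameter are set to 1. All currents refer to one spin direction.

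In the clean section, mode $n$ has energy $E=\epsilon_n-2\cos k_n$ and velocity $v_n=2\sin k_n$, where $\epsilon_n=-2\cos[n\pi/(W+1)]$. At the Fermi energy $E_F$ there are $\eta\ge1$ open modes. Let $v$ be the largest of their velocities, and define
$$I_0=v/L,\qquad \Lambda=\sum_{n\ \rm open}v/v_n\ \ge\ \eta .$$
The barrier's total transmission is $T={\rm Tr}\,tt^\dagger=\eta\tau$. It is assumed that $E_F$ is neither a subband edge nor a bound-state energy of the barrier connected to infinite leads.

The levels $E_1\le E_2\le\dots$ of the ring carry currents $i_a=-\partial E_a/\partial\phi$. Two typical currents will be considered:

- $I_{typ}$ is the root mean square of $I(\mu)=\sum_af(E_a-\mu)\,i_a$ over $|\mu-E_F|<\delta$. Here $f$ is the Fermi function at temperature $\Theta$.
- $\tilde I_{typ}$ is the root mean square of the ground state current $I^{(N)}=\sum_{a\le N}i_a$ over the electron numbers $N$ with $|E_N-E_F|<\delta$.

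Both are measured in units of $I_0$. The limit $L\to\infty$ is taken first, with the barrier and $\Theta L$ fixed, and then $\delta\to0$. Inequalities for $\tilde I_{typ}$ apply to both its upper and lower limits.

*The secular determinant.* The scattering form of the eigenvalue problem is well known [12, 14]. It is derived here because its exact prefactor is needed. Let $D=\det(E-H)$ with ${\rm Im}\,E>0$. Eliminating the clean section gives, in mode $n$, the following self-energy on the two faces of the barrier:
$$\Sigma_n=-e^{ik_n}+iv_n\frac{Y_n}{1+Y_n},\qquad Y_n=e^{ik_nL}\begin{pmatrix}0&e^{i\phi}\\e^{-i\phi}&0\end{pmatrix}.$$
The first term is the self-energy of infinite leads. If $\mathcal G$ is the Green function with those leads, the barrier's scattering matrix has elements $S_{jl}=-\delta_{jl}+i\sqrt{v_j}\,\mathcal G_{jl}\sqrt{v_l}$ [15]. The isolated clean section has determinant $\pm\prod_n\sin k_nL/\sin k_n$, and $\det(1+Y_n)=1-e^{2ik_nL}$. Hence
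$$D=\pm\,c(E)\,e^{-iL\sum_nk_n}\det(1-YS).\tag{1}$$
The factor $c$ is independent of $L$ and $\phi$, and is analytic and nonzero near $E_F$.

Now put $E=\mu+ix/L$ with $x>0$, and let $L\to\infty$. The closed modes drop out of $Y$ exponentially. For open modes, $e^{ik_nL}$ approaches
$$\zeta_n=e^{i\theta_n-x/v_n},\qquad \theta_n=k_n(\mu)L,$$
uniformly in $\mu$. Thus $YS$ becomes $X=\zeta V$. Here $\zeta$ is the diagonal $2\eta\times2\eta$ matrix containing each $\zeta_n$ twice, once for each direction of motion, and $V$ is unitary. With $\sigma={\rm diag}(1,-1)$ distinguishing the two directions,
$$V=\begin{pmatrix}e^{i\phi}t&e^{i\phi}r'\\e^{-i\phi}r&e^{-i\phi}t'\end{pmatrix},\qquad B\equiv\frac{\sigma V+V\sigma}{2}=\begin{pmatrix}e^{i\phi}t&0\\0&-e^{-i\phi}t'\end{pmatrix}.$$
Note that ${\rm Tr}\,BB^\dagger=2T$. Since $\partial_\phi V=i\sigma V$ and $\sigma$ commutes with $\zeta$,
$$i\,\partial_\phi\ln D\ \to\ G(\zeta)={\rm Tr}\big[B(1-\zeta V)^{-1}\zeta\big]=\sum_{m\ne0}g_m\,\zeta_1^{m_1}\cdots\zeta_\eta^{m_\eta}.\tag{2}$$
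The coefficient $g_m$ collects all closed orbits that traverse channel $n$ exactly $m_n\ge0$ times. Write $|m|=\sum_nm_n$ and $\ell_m=\sum_nm_n/v_n$, so that $\ell_m\ge|m|/v$.

*The energy average.* For any nonzero integer vector $m$, the function $\sum_nm_nk_n(\mu)$ is analytic and not constant. This is because the derivatives $[4-(\mu-\epsilon_n)^2]^{-1/2}$ have different singularities, and so are linearly independent. By the Riemann–Lebesgue lemma, the average over $\mu$ therefore becomes an average over independent uniform phases $\theta_n$, as for quantum graphs [16]. No randomness has been assumed. The phase average is written $\langle\cdot\rangle$, the average over $\theta_n$ alone is $\langle\cdot\rangle_n$, and $\|F\|^2=\langle F^2\rangle$. Averaging an analytic function of $\zeta_n$ over $\theta_n$ amounts to setting $\zeta_n=0$.

*Counting levels.* With $\omega=x/L$, define the smoothed level count
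$$\nu=\sum_b\frac{\omega^2}{\omega^2+(E_b-\mu)^2}=-\omega\,{\rm Im}\,\partial_E\ln D .$$
By Eq. (1), its limit is
$$\nu=\frac{x\Lambda}{v}+x\,\partial_x\ln|\det(1-X)|=\sum_n\nu_n,\qquad \nu_n=\frac{x}{2v_n}{\rm Re\,Tr}_n\frac{1+X}{1-X},$$
where ${\rm Tr}_n$ runs over the two directions of channel $n$. Since $X$ is a contraction, $\nu_n\ge0$. Setting $\zeta_n=0$ gives $\langle\nu_n\rangle_n=x/v_n$.

Let $Q$ be $\det(1-X)$ divided by its value at $\zeta_n=0$. It is a polynomial of degree at most two in $\zeta_n$, with no zeros in the unit disc. So $\sqrt Q$ is analytic and has positive real part for all complex $x$ with ${\rm Re}\,x>0$. The Schwarz–Pick lemma then gives $|x\,\partial_x\ln Q|\le2$ for real $x$. This proves the first of the following inequalities:
$$\nu\le\langle\nu\rangle_n+2,\qquad \langle\nu^2\rangle\le\langle\nu\rangle\big(\langle\nu\rangle+2\big),\qquad \langle\nu\rangle=x\Lambda/v .\tag{3}$$
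The second follows by multiplying the first by $\nu_n$, averaging and summing over $n$, a device used in Ref. [17].

*The current.* Since $\sum_ai_a=0$, the Matsubara expansion of $f$ gives
$$I=2\Theta\sum_{q\ge0}{\rm Re}\,\partial_\phi\ln D\big(\mu+i(2q+1)\pi\Theta\big).$$
The limit may be taken term by term. To see this, spread the flux evenly over the $L$ bonds. An imaginary part $\gamma$ in $\phi$ then changes $H$ by at most $2(e^{|\gamma|/L}-1)$ in norm. So $D(\mu+i\omega)\ne0$ when $e^{|\gamma|}<(1+\omega/2)^L$.

Moreover, $D$ is a polynomial of degree at most $W$ in each of $e^{\pm i\phi}$. It does not wind about zero for real $\phi$, because each factor $E-E_a$ stays in the upper half-plane. It is therefore a constant times at most $2W$ factors $1-\lambda e^{\pm i\phi}$ with $|\lambda|\le(1+\omega/2)^{-L}$. For $L\ge2$ this gives the summable bound $|\partial_\phi\ln D|\le32W/(\omega L)^2$.

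With $x=\pi\Theta L$, the result is that $LI$ approaches
$$F_x(\theta)=\frac{2x}{\pi}\sum_{q\ge0}{\rm Im}\,G\big(e^{i\theta_n-(2q+1)x/v_n}\big)=\frac1\pi\,{\rm Im}\sum_mg_m\,e^{im\cdot\theta}\,\frac{x}{\sinh x\ell_m}.\tag{4}$$
The typical current for any barrier is therefore given exactly by
$$\left(\frac{I_{typ}}{I_0}\right)^2=\frac{\|F_x\|^2}{v^2}=\frac1{2\pi^2v^2}\sum_m|g_m|^2\,\frac{x^2}{\sinh^2x\ell_m}.\tag{5}$$

Equation (5) also holds at zero temperature, with the last factor replaced by $1/\ell_m^2$. Indeed, $f(|\epsilon|)\le\frac12\omega^2/(\omega^2+\epsilon^2)$ for $\omega=\pi\Theta$, so the currents at temperatures $0$ and $\Theta$ differ by at most
$$\sum_bf(|E_b-\mu|)\,|i_b|\le\tfrac12\,\nu\,\max_b|i_b| .\tag{6}$$
Spreading the flux evenly shows that $|i_b|\le2/L$. By Eq. (3), $\langle\nu^2\rangle\to0$ as $x\to0$, so the limits $L\to\infty$ and $x\to0$ commute.

## 3. Results

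**(i) The upper bound.** For every barrier, channel number, flux and temperature, with $y=\pi\Theta L/v$,
$$\left(\frac{I_{typ}}{I_0}\right)^2\le\frac{2T}{\pi^2}\sum_{p=1}^\infty\frac{y^2}{\sinh^2py}\le\frac T3 .\tag{7}$$

**(ii) Its near attainment.** At zero temperature, every barrier with real $H_B$ satisfies
$$\left(\frac{I_{typ}}{I_0}\right)^2\ge\frac{2\sin^2\phi}{\pi^2}\sum_n\frac{v_n^2}{v^2}\,|t_{nn}|^2 .\tag{8}$$
If in addition the barrier does not mix the modes, and has transmissions $T_n$, then at $\Phi=1/4$
$$\left(\frac{I_{typ}}{I_0}\right)^2=\left(\frac{\tilde I_{typ}}{I_0}\right)^2=\frac14\sum_n\frac{v_n^2}{v^2}\,T_n .\tag{9}$$

**(iii) Fixed electron number.** At zero temperature, for every barrier and flux,
$$-2\varepsilon\le\frac{\tilde I_{typ}-I_{typ}}{I_0}\le\varepsilon,\qquad \varepsilon=3(2+\ln\eta)\sqrt\tau .\tag{10}$$
In particular, $\tilde I_{typ}\le7I_0\sqrt T$ for all $\eta$, and the coefficient 7 can be replaced by one that tends to $1/\sqrt3$ as $\eta\to\infty$.

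*Derivation of (i).* Let $a_p=\sum_{|m|=p}|g_m|^2$. The central inequality is
$$\sum_{p\ge1}p\,a_p\,s^p\le\frac{4T\,s}{(1-s)^2},\qquad 0<s<1 .\tag{11}$$
Its proof combines the resampling of one variable [18], Douglas's formula for the Dirichlet integral [19], and spectral averaging [20].

Take $\zeta_n=\sqrt s\,z_n$ with independent uniform phase factors $z_n$. For a given $n$, form $\zeta'$ by replacing $z_n$ with an independent copy $z_n'$. The quotient $(z^k-z'^k)/(z-z')$ is a sum of $k$ orthonormal monomials, and different values of $k$ give different monomials. Therefore
$$\left\langle\left|\frac{G(\zeta)-G(\zeta')}{z_n-z_n'}\right|^2\right\rangle=\sum_mm_n\,|g_m|^2s^{|m|}.\tag{12}$$
The sum of these expressions over $n$ is the left side of Eq. (11).

Now let $R=(1-\zeta V)^{-1}$ and $R'=(1-V\zeta')^{-1}$. Then $R\zeta-\zeta'R'=R(\zeta-\zeta')R'$, and $G(\zeta')={\rm Tr}\,B\zeta'R'$. It follows that
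$$\frac{G(\zeta)-G(\zeta')}{z_n-z_n'}=\sqrt s\,\sum_{j\in n}(R'BR)_{jj},$$
where $j$ runs over the two directions of channel $n$. By the Cauchy–Schwarz inequality, the squared modulus of this expression is at most
$$2s\sum_{j\in n}(R'R'^\dagger)_{jj}\,(R^\dagger B^\dagger BR)_{jj}.\tag{13}$$

Since $V$ is unitary,
$$(1-s)RR^\dagger=R+R^\dagger-1,$$
and the same identity holds for $R'$. For $j\in n$, the element $R'_{jj}$ is analytic in $\zeta_n'$ and equals 1 at $\zeta_n'=0$. So the average of $(R'R'^\dagger)_{jj}$ over $z_n'$ alone is exactly $1/(1-s)$, *whatever the other phases may be*.

The second factor in (13) does not depend on $z_n'$. Since $\langle R\rangle=1$, its sum over all $j$ has the average
$${\rm Tr}\,B\langle RR^\dagger\rangle B^\dagger=\frac{2T}{1-s}.$$
Multiplying these two results by $2s$ proves Eq. (11).

Dividing Eq. (11) by $s$ and integrating from 0 gives
$$\sum_{p\ge1}a_p\,s^p\le4T\sum_{p\ge1}s^p .\tag{14}$$
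In Eq. (5), replace $\ell_m$ by its lower bound $|m|/v$ and expand $1/\sinh^2py=4\sum_{k\ge1}k\,e^{-2kpy}$. All the coefficients are positive, so Eq. (14) can be applied to each term. This gives the first inequality in Eq. (7). The second follows from $\sum_pp^{-2}=\pi^2/6$.

*Derivation of (ii).* For real $H_B$, $t'$ is the transpose of $t$. The coefficient of $\zeta_n$ in $G$ is then $2it_{nn}\sin\phi$. Keeping only these terms in Eq. (5) gives Eq. (8).

Without mode mixing, the problem reduces to the single-channel one [11]. Write $t_{nn}=\sqrt{T_n}\,e^{i\beta_n}$. Then
$$\det(1-\zeta V)=\prod_n\big(1-2\zeta_nt_{nn}\cos\phi+\zeta_n^2e^{2i\beta_n}\big).$$
At $\phi=\pi/2$, only odd powers of a single $\zeta_n$ appear in $G$, and each has $|g_m|^2=4T_n$. At zero temperature, Eq. (4) becomes
$$F_0=\tfrac12\sum_n v_n\sqrt{T_n}\;{\rm sgn}\cos(\theta_n+\beta_n).\tag{15}$$
The signs are independent and unbiased, which gives Eq. (9) for $I_{typ}$.

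At fixed electron number, the $n$th sign reverses whenever a level of subband $n$ is filled. Along the levels of subband $j$, the phases other than $\theta_j$ remain independent and uniform, since $\nu_j$ now depends only on $\theta_j$. Every cross term in the square of Eq. (15) contains at least one of those phases, so it again averages to zero. This completes Eq. (9).

*Derivation of (iii).* Fix an auxiliary temperature by $x=v/\Lambda^2$. Then $y=\Lambda^{-2}$, $\langle\nu\rangle=1/\Lambda$ and $\langle\nu^2\rangle\le3/\Lambda$. Split the ground state current into a smooth part and a remainder,
$$I^{(a)}=I(\mu=E_a)+\rho_a ,$$
where $I$ is evaluated at this temperature. An overbar will denote the average over the levels $E_a$ in the window.

(a) *Averages over levels.* Let $w_n=v/(v_n\Lambda)$, so that $\sum_nw_n=1$. For any continuous function $A(\theta)$,
$$\sum_nw_n\Big\langle\min_{\theta_n}A\Big\rangle\le\overline A\le\sum_nw_n\Big\langle\max_{\theta_n}A\Big\rangle.\tag{16}$$
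To prove this, broaden each level into a Lorentzian of width $x'/L$. The phases vary with energy at a rate $O(L)$, so the resulting error in $\overline A$ vanishes as $x'\to0$. The broadened level density is $L\nu/\pi x'$, with $\nu$ evaluated at $x'$. The average thus becomes $\sum_n\langle A\nu_n\rangle/\langle\nu\rangle$. Equation (16) follows from $\nu_n\ge0$ and $\langle\nu_n\rangle_n=w_n\langle\nu\rangle$. The same density shows that the window contains $2\delta L\Lambda/\pi v$ levels, to leading order.

(b) *The smooth part.* At the Matsubara frequency $x_q=(2q+1)x$, expand $G=\sum_{k\ge0}c_ke^{ik\theta_n}$. Since $G$ is a ratio of two quadratics in $\zeta_n$, the Hankel matrix $(c_{k+l+1})_{k,l\ge0}$ has rank at most two. Its trace norm is therefore at most $\sqrt2$ times its Hilbert–Schmidt norm. Each of $c_1,c_2,\dots$ appears on its main diagonal or on the next one, so
$$|G-\langle G\rangle_n|\le\sum_{k\ge1}|c_k|\le2\sqrt2\,\Big(\sum_kk|c_k|^2\Big)^{1/2}.$$
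Put $u=x_q/v$. Using $\ell e^{-x_q\ell}\le1/(2x_q)$ and Eq. (14),
$$\sum_nw_n\Big\langle\sum_kk|c_k|^2\Big\rangle=\frac v\Lambda\sum_m\ell_m\,e^{-2x_q\ell_m}|g_m|^2\le\frac{2T}{\Lambda\,u\,(e^u-1)}\le\frac{2T\,e^{-u/2}}{\Lambda\,u^2}.$$
Now sum over frequencies as in Eq. (4). This gives $|F_x-\langle F_x\rangle_n|\le\Delta_n$, with $\Delta_n$ independent of $\theta_n$. By Minkowski's inequality, $\Delta=(\sum_nw_n\langle\Delta_n^2\rangle)^{1/2}$ satisfies
$$\Delta\le\frac{8v}\pi\sqrt{\frac T\Lambda}\,\sum_{q\ge0}\frac{e^{-(2q+1)y/4}}{2q+1}=\frac{4v}\pi\sqrt{\frac T\Lambda}\,\ln\coth\frac y8\le\frac{4v}\pi\sqrt{\frac T\Lambda}\,\ln(1+8\Lambda^2).$$
As $\theta_n$ varies, $|F_x|$ is at most $|\langle F_x\rangle_n|+\Delta_n$ and changes by at most $2\Delta_n$. Equation (16) therefore gives
$$\|F_x\|-2\Delta\le\Big(\overline{F_x^2}\Big)^{1/2}\le\|F_x\|+\Delta .\tag{17}$$

(c) *Single-level currents.* For a normalized eigenstate, let $\alpha$ be the vector of flux-normalized open-mode amplitudes incident on the barrier. Normalization gives $|\alpha|^2\le v/L$ to leading order. Up to exponentially small terms, $\alpha=e^{i\theta}V\alpha$, so the current has magnitude
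$$|\alpha^\dagger\sigma\alpha|=|\alpha^\dagger V^\dagger B\alpha|\le|\alpha|\,|B\alpha| .$$

The vector $\alpha$ depends linearly on the wave function near the barrier. For large $L$, any fixed polynomial in $H$ has the same matrix elements there as in the system with infinite leads. The local spectral measures therefore converge. With infinite leads each incident channel has spectral weight $dE/2\pi$, so the sum of $\alpha\alpha^\dagger$ over the window tends to $\delta/\pi$ times the unit matrix.

The squared operator norm of $B$ is at most $T$, and ${\rm Tr}\,BB^\dagger=2T$. Dividing by the number of levels where appropriate, one obtains
$$i_b^2\le I_0^2\,T,\qquad \overline{i^2}\le I_0^2\,T/\Lambda .\tag{18}$$

(d) *The remainder.* Let $f_{ab}=f(|E_a-E_b|)$, so that $|\rho_a|\le\sum_bf_{ab}|i_b|$. Distant levels contribute exponentially little to this sum. Define $h=\max(\nu/2-1,\,0)$, and let $h_a$ be its value at $\mu=E_a$. Then $\sum_bf_{ab}\le1+h_a$, and the Cauchy–Schwarz inequality gives
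$$\rho_a^2\le\sum_bf_{ab}\,i_b^2+h_a(1+h_a)\,I_0^2T .$$
By Eq. (3), $\max_{\theta_n}h\le\frac12\langle\nu\rangle_n$. Average over $a$, using the symmetry of $f_{ab}$ and Eqs. (16) and (18):
$$\overline{\rho^2}\le\overline{i^2}+I_0^2T\,\overline{(2h+h^2)}\le I_0^2T\Big[\frac1\Lambda+\langle\nu\rangle+\frac14\langle\nu^2\rangle\Big]\le\frac{11\,I_0^2T}{4\Lambda}.\tag{19}$$

(e) *Conclusion.* Equation (5) gives $\|F_x\|\le\|F_0\|$. Equations (6) and (18) give $\|F_0\|-\|F_x\|\le\frac12v\sqrt{3T/\Lambda}$. Combining these with Eqs. (17) and (19),
$$-(8.2+5.1\ln\Lambda)\sqrt{\frac T\Lambda}\le\frac{\tilde I_{typ}-I_{typ}}{I_0}\le(4.5+2.6\ln\Lambda)\sqrt{\frac T\Lambda}.$$
The function $(2+\ln\Lambda)/\sqrt\Lambda$ decreases for $\Lambda\ge1$, and $\Lambda\ge\eta$. Equation (10) follows.

The quantity computed in Ref. [7] was the first Fourier coefficient at fixed electron number, $I_1=\pi^{-1}\int_0^{2\pi}I^{(N)}\sin\phi\,d\phi$. The bounds above hold at every flux. Also, $LI^{(N)}$ is bounded, and changing the flux alters the number of levels in the window by only $O(W)$. Minkowski's inequality therefore bounds the root mean square of $I_1$ by
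$$\frac4\pi\Big(\sqrt{T/3}+\varepsilon\Big)I_0 .$$

## 4. Discussion

These results establish the effect predicted in Ref. [7] and fix its limit. Consider a barrier consisting of one column of height $U\gg v$, for which $T_n=v_n^2/(v_n^2+U^2)$. In a wide ring at low density, $v_n^2\simeq v^2(1-n^2/\eta^2)$, and Eq. (9) gives
$$I_{typ}\simeq I_0\sqrt{\eta\tau/5}.$$
A current of order $I_0$ can thus coexist with an arbitrarily small $\tau$, provided that $\eta\tau$ is of order one. Conversely, Eq. (7) shows that $I_{typ}\ge I_0$ requires $\eta\tau\ge3$ for every barrier. The effect also tolerates roughness: by Eq. (8), it survives whenever a finite fraction of the transmission takes place in fast channels and preserves the channel index.

The numbers quoted in Ref. [7] are consistent with this law. In the tunneling regime the current is nearly sinusoidal in the flux and is carried by the fastest modes. Including spin, Eq. (9) then gives $I_1/I_0\approx\sqrt{\eta\tau}$. The cases quoted there correspond to $(\eta,\tau)\approx(7,\,0.04)$, $(10,\,0.04)$ and $(9,\,1.3\times10^{-4})$. The formula gives $0.5$, $0.6$ and $0.03$, compared with reported amplitudes of about $1$, $0.67$ and $0.016$. Only rough agreement should be expected, since those amplitudes are not root mean square values.

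Both the averaging and the direction of the inequality are essential. At special Fermi energies all the signs in Eq. (15) agree, and the current can be of order $\eta\sqrt\tau\,I_0$, far above the typical value. Nor is there a lower bound proportional to $\sqrt T$. A reflectionless scatterer that permutes the channels cyclically has $T=\eta$, yet at zero temperature Eq. (5) gives
$$\left(\frac{I_{typ}}{I_0}\right)^2=\frac{2\eta^2}{\pi^2\Lambda^2}\sum_{k\ge1}\frac{\sin^2k\eta\phi}{k^2}\le\frac14 .$$
The conductance therefore does not determine the typical persistent current, but it does determine the largest value that this current can have, to within 16%.

The exact optimal constant has not been found. Barriers that transmit only the fastest modes, without mixing them, approach the first bound in Eq. (7) with its even terms omitted. That bound is thus asymptotically exact for $y\gg1$, while at zero temperature the best coefficient of $T$ lies between $1/4$ and $1/3$. The derivation also neglects electron-electron interactions and keeps the barrier fixed as the ring grows. It does not cover metal rings that are disordered along their whole circumference.

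Equation (7) could be tested in the gated semiconductor device proposed in Ref. [7]. It predicts that the root mean square current, measured as the electron density is varied, stays below a value fixed by the measured conductance of the barrier, however the gates are shaped.
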